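\documentclass[reprint,prl,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Moir\'e Relaxation of the Vacuum Energy without Fine Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mechanism that removes a large vacuum energy should not itself rely on a tuned relation between couplings. In the ``bi-world'' of moir\'e gravity, where two metrics interact through their volume elements, the vacuum energy was found to decay when three cosmological constants obey such a relation and the metrics are taken to be conformally related. This work removes both assumptions by adding one scalar field that has a kinetic term in each world. The theory reduces exactly to two Einstein--scalar systems, which must sweep out matching four-volumes as the scalar rolls. The matching makes the Hubble rate of the visible world fall roughly as the $Z$th power of the hidden one, where $Z$ is the ratio of the two kinetic coefficients. For an open set of cosmological constants and of homogeneous initial data, we prove that the visible world ends with a positive vacuum energy that is exponentially small in $Z$, and we bound the exponent from both sides. With $Z=100$ the suppression can exceed 120 orders of magnitude. If $Z$ grows fast enough along the roll, the vacuum energy tends to exactly zero. Newton's constant does not vary, the null energy condition holds, and linear perturbations have no ghost or gradient instability. As in other slow relaxation mechanisms, the final universe is empty and reheating must be supplied separately.
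\end{abstract}

\maketitle

\textit{Introduction}---Two similar structures laid over each other can produce a scale that neither of them contains. Parhizkar and Galitski proposed to use this moir\'e effect against the cosmological constant problem~\cite{PG,PGgraphene}. Their bi-world carries two metrics, $g_{\mu\nu}$ and $\eta_{\mu\nu}$, with intra-world cosmological constants $\Lambda^{g,\eta}$ and an inter-world constant $\bar\Lambda$. They argued that the metrics should be conformally related, and found numerically that the conformal factor settles at the bottom of a potential while the Hubble rate decays. The reduced model has since been compared with cosmological data~\cite{Astorga}. The minimum of its potential, however, lies at the height
\begin{equation}
\frac{\Lambda^g\Lambda^\eta-\bar\Lambda^2}{\Lambda^g+\Lambda^\eta-2\bar\Lambda}\,.
\label{old}
\end{equation}
This vanishes for their choice $\Lambda^g=\Lambda^\eta=-\bar\Lambda$, but any shift of $\Lambda^g$ brings the problem back.

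Here we show that a bi-world can relax its vacuum energy throughout the open region
\begin{equation}
\Lambda^g>0>\bar\Lambda\,,\qquad \Lambda^g\Lambda^\eta>\bar\Lambda^2\,,
\label{region}
\end{equation}
where \eqref{old} is positive and generically large. The relaxation follows from the classical equations of a local two-derivative action that contains no exponentially small parameter.

\textit{Amphibian field}---We call the $g$-world visible and the $\eta$-world hidden, and place ordinary matter in the visible one. Reference~\cite{PG} allows for \textit{amphibian} fields, which live on both worlds, but leaves them out of its cosmological action. We keep one such scalar, $\sigma$:
\begin{align}
S=\int d^4x\Big\{&\sqrt{|g|}\left[R^g-2\Lambda^g-Z(\partial\sigma)_g^2\right]\nonumber\\
+&\sqrt{|\eta|}\left[R^\eta-2\Lambda^\eta-(\partial\sigma)_\eta^2-2v(\sigma)\right]\nonumber\\
-&4\bar\Lambda\sqrt[4]{g\eta}\Big\}+S_m[g]\,.
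\label{action}
\end{align}
The signature is $(-+++)$, $8\pi G=1$, and the vacuum energy of the matter is counted in $\Lambda^g$. The potential $v>0$ decreases to zero, and $Z\geq1$ may depend on $\sigma$.

We retain the moir\'e field $\phi^2\equiv\sqrt[4]{\eta/g}$, but impose no relation between the metrics. The cosmological term in the visible Einstein equations is
\begin{equation}
\lambda=\Lambda^g+\bar\Lambda\phi^2\,,
\end{equation}
and this is the quantity we wish to make small. The hidden cosmological term is $\Lambda^\eta+v+\bar\Lambda\phi^{-2}$, which equals
\begin{equation}
F(\lambda,\sigma)=\Lambda^\eta+v(\sigma)-\frac{\bar\Lambda^2}{\Lambda^g-\lambda}\,.
\label{F}
\end{equation}
It is convenient to treat $\lambda$ as an auxiliary field, much like the auxiliary scalar of Ref.~\cite{PG}, and write
\begin{align}
S=\int d^4x\Big\{&\sqrt{|g|}\left[R^g-Z(\partial\sigma)_g^2-2\lambda\right]\label{aux}\\
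+&\sqrt{|\eta|}\left[R^\eta-(\partial\sigma)_\eta^2-2F(\lambda,\sigma)\right]\Big\}+S_m[g]\,.\nonumber
\end{align}
With subscripts on $F$ and $Z$ denoting derivatives, the equation for $\lambda$ is
\begin{equation}
\sqrt{|\eta|}=\phi^4\sqrt{|g|}\,,\qquad \phi^4=-1/F_\lambda\,.
\label{lock}
\end{equation}
Substituting its solution returns \eqref{action}. Other functions $F$ with $F_\lambda<0$ describe other couplings of the determinants to each other and to $\sigma$, and we allow them as well. Nothing in \eqref{F} singles out $\lambda=0$.

\textit{Volume matching}---Without $\sigma$, the Bianchi identity freezes $\lambda$~\cite{PG}. With $\sigma$, it only requires $\partial_\mu\lambda$ to be parallel to $\partial_\mu\sigma$. Suppose that $\sigma$ can serve as a time coordinate and that its level sets $\Sigma$ are closed and connected. Then $\lambda=\ell(\sigma)$ for some function $\ell$, and the bi-world separates exactly (see the Supplemental Material for all derivations). The visible world obeys general relativity with a scalar of potential $\ell(\sigma)$. The hidden world obeys general relativity with a scalar of potential $F(\ell(\sigma),\sigma)$. The only remaining condition is
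\begin{equation}
\int_\Sigma d^3x\sqrt{|\eta|}=\phi^4\int_\Sigma d^3x\sqrt{|g|}
\label{match}
\end{equation}
on each level set, with $\sigma$ used as time. Thus the two worlds sweep out proportional four-volumes per unit of $\sigma$. The visible potential $\ell$ is not written in the action. It is generated during the evolution so as to maintain \eqref{match}.

Since \eqref{match} is one condition per slice, it does not affect linear perturbations with nonzero wave vector. These consist of a massless graviton and a scalar in each world. All have positive kinetic energy and travel on the light cone of their own world. The two cones need not coincide.

\textit{Dynamic relaxation}---We now take both worlds to be homogeneous on a flat three-torus,
\begin{equation}
ds_g^2=-dt^2+a^2d\mathbf{x}^2\,,\quad ds_\eta^2=-n^2dt^2+b^2d\mathbf{x}^2\,,
\end{equation}
with Hubble rates $H=\dot a/a$ and $h=\dot b/(nb)$. The visible world may contain finitely many fluids with constant $p_i/\rho_i\in[0,1]$. This covers dust, radiation and Bianchi~I shear. Their total density is $\rho=3H^2\Omega$.

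A heuristic argument shows what to expect. If both worlds are nearly de Sitter, their four-volumes grow as $a^3$ and $b^3$. The matching then makes them pass through e-folds at the same pace, so the field moves the same distance $y$ per e-fold in both. In one e-fold $\ln h$ drops by $y^2/2$ while $\ln H$ drops by $Zy^2/2$. For constant $Z$, therefore,
\begin{equation}
H\propto h^Z\,.
\label{power}
\end{equation}
As $v$ is used up, $h$ falls by a modest factor and $H$ by a large power of that factor, without reaching zero.

To make this precise, set $\phi_*(\sigma)=\phi(0,\sigma)$. We assume that $Z$ and $F$ are smooth and that, for some $0<\gamma\leq1/5$ and $0\leq\delta\leq1/4$, they obey the following on a strip $0\leq\lambda\leq\lambda_1$, $\sigma\geq0$:
\begin{subequations}\label{hyp}
\begin{align}
&Z\geq1\,,\qquad 0\leq Z_\sigma\leq Z^{3/2}\,,\label{hypZ}\\
&\inf F>0\,,\qquad \phi_{\min}\equiv\inf\phi>0\,,\label{hypinf}\\
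&0<-\sqrt Z\,F_\sigma\leq\gamma F\,,\qquad \lim_{\sigma\to\infty}\sup_\lambda|F_\sigma|=0\,,\label{hypslope}\\
&0\leq-\partial_\lambda\ln\phi^4\leq1/\lambda_1\,,\quad |\partial_\sigma\ln\phi_*^4|\leq4\delta\sqrt Z\,.\label{hypphi}
\end{align}
\end{subequations}
For constant $Z$, the model \eqref{action} meets these conditions with $\delta=0$ anywhere in the region \eqref{region}, provided $\sqrt Z|v_\sigma|\leq\gamma v$. A nonzero $\delta$ leaves room for $\Lambda^g$ and $\bar\Lambda$ to depend on $\sigma$. We write $F_*=\lim_{\sigma\to\infty}F(0,\sigma)$.

Let $q=nh/H$ be the number of hidden e-folds per visible e-fold, let $y=d\sigma/d\ln b$, and define
\begin{equation}
s=q\,\frac{\phi_*^4}{\phi^4}\,,\qquad \xi=\sqrt Z\,y\left(1+\frac{Zn^2}{\phi^4}\right).
\label{sxi}
\end{equation}
We admit all initial data that lie in the strip, satisfy the two Friedmann constraints, and have $H_0,h_0>0$ and
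\begin{equation}
3H_0^2<\lambda_1\,,\quad 0<s_0<4\,,\quad 0<\xi_0<\tfrac14\,,\quad 0\leq\Omega_0<\tfrac16\,.
\label{data}
\end{equation}
In words, vacuum energy dominates at first, the field starts slowly, and the hidden world does not expand much faster than the visible one. Our result has three parts.

(a) Each such initial state has a unique homogeneous evolution, which lasts an infinite proper time in both worlds. Throughout it $\dot\sigma>0$, $2H^2\leq\lambda\leq3H^2$, and
\begin{equation}
H^2\leq4H_0^2\exp\left[\left(1-\frac\delta2\right)\int Z\,d\ln h^2\right],
\label{master}
\end{equation}
where the integral runs from the initial time. The rate $h$ decreases to a limit $h_\infty>0$ with $3h_\infty^2\leq F_*$.

(b) If $Z$ is constant, then $\lambda$ and $3H^2$ tend to a common limit $\lambda_\infty>0$. With $\Theta=h_\infty^2/h_0^2$,
\begin{equation}
\gamma^5\,\Theta^{Z(1+5\gamma^2+\delta/2)}\leq\frac{\lambda_\infty}{3H_0^2}\leq4\,\Theta^{Z(1-\delta/2)}\,,
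\label{main}
\end{equation}
and $F_*-\lambda_\infty/\phi_{\min}^4\leq3h_\infty^2\leq F_*$. The two exponents approach $Z$ for small $\gamma$ and $\delta$, in agreement with \eqref{power}.

(c) If instead $Z$ grows so that, for all $\sigma\geq\sigma_0$,
\begin{equation}
Z(\sigma)\left[F(0,\sigma)-F_*\right]\geq7h_0^2\,,
\label{grow}
\end{equation}
and if $12H_0^2<\phi_{\min}^4(3h_0^2-F_*)$, then $\lambda\to0$ and $H\to0$.

As an example, take $\sigma_0=0$, $\lambda_1=\Lambda^g/3$ and
\begin{equation}
\Lambda^g=-\bar\Lambda=\Lambda\,,\quad\Lambda^\eta=2\Lambda\,,\quad v=16\Lambda\,e^{-\sigma/50}\,.
\label{example}
\end{equation}
The scale $\Lambda$ only sets the unit of time. For these constants the conformally reduced model ends at the value $\Lambda^g/5$ given by \eqref{old}. With $Z=100$, part (b) gives instead
\begin{equation}
0<\lambda_\infty<10^{-121}\Lambda^g
\label{number}
\end{equation}
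for all the data \eqref{data}. The equality $\Lambda^g=-\bar\Lambda$ plays no role here. If $\Lambda^g$ is raised by \textit{any} amount with the other couplings fixed, one still has $0<\lambda_\infty<10^{-95}\Lambda^g$. If we return to \eqref{example} and choose $Z=3e^{\sigma/50}$, part (c) applies and the vacuum energy disappears completely, as it does in Ref.~\cite{PG} on the tuned surface.

\textit{Conclusion}---The moir\'e field is driven toward the value at which the intra-world and inter-world vacuum energies of the visible world cancel, wherever that value lies. The action does not need to know this value, because the visible kinetic energy of $\sigma$ is tied to $H^2$ and the drain on $\lambda$ shuts off with the expansion. Weinberg's no-go theorem~\cite{Weinberg} does not apply. It concerns solutions with constant fields, whereas the hidden world here expands forever at a large rate.

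The result has clear limits. It is classical, and it covers radiative corrections only insofar as they change $Z$ and $F$ within \eqref{hyp}. The nonlinear evolution is controlled for homogeneous data. Inhomogeneities are treated by the exact reduction and at linear order, with $\partial_\mu\sigma$ timelike. The field travels many Planck units. The exponent in \eqref{main} depends on the initial height of $v$, so the observed value is accommodated and not predicted. Most importantly, $H$ only decreases, and the visible world ends up empty. This difficulty is shared with the mechanisms of Abbott~\cite{Abbott} and of Mukohyama and Randall~\cite{MR}. We have not shown how to attach a reheating stage such as those of Refs.~\cite{Alberte,GKR}.

Of earlier proposals, that of Mukohyama and Randall is the closest. They stall a rolling field by a kinetic coefficient that diverges at zero curvature. In the bi-world, the hidden kinetic term per unit visible volume is $\phi^4h^2\dot\sigma^2/(qH)^2$, so a similar feedback emerges from minimal couplings. It also leaves a positive and exponentially small remainder. (Other related work is discussed in the Supplemental Material.)

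\begin{thebibliography}{99}
\bibitem{PG} A. Parhizkar and V. Galitski, \textit{Moir\'e gravity and cosmology}, arXiv:2204.06574.
\bibitem{PGgraphene} A. Parhizkar and V. Galitski, Phys. Rev. Research \textbf{4}, L022027 (2022).
\bibitem{Astorga} J. A. Astorga-Moreno, M. A. Garc\'ia-Aspeitia, A. Hern\'andez-Almada, and E. A. Mena-Barboza, arXiv:2609.16021.
\bibitem{Weinberg} S. Weinberg, Rev. Mod. Phys. \textbf{61}, 1 (1989).
\bibitem{Abbott} L. F. Abbott, Phys. Lett. B \textbf{150}, 427 (1985).
\bibitem{MR} S. Mukohyama and L. Randall, Phys. Rev. Lett. \textbf{92}, 211302 (2004).
\bibitem{Alberte} L. Alberte, P. Creminelli, A. Khmelnitsky, D. Pirtskhalava, and E. Trincherini, arXiv:1608.05715.
\bibitem{GKR} P. W. Graham, D. E. Kaplan, and S. Rajendran, arXiv:1902.06793.
\bibitem{Moser} J. Moser, Trans. Amer. Math. Soc. \textbf{120}, 286 (1965).
\bibitem{Maldacena} J. Maldacena, JHEP \textbf{05}, 013 (2003).
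\bibitem{BDG} D. Blas, C. Deffayet, and J. Garriga, arXiv:0705.1982.
\bibitem{HT} M. Henneaux and C. Teitelboim, Phys. Lett. B \textbf{222}, 195 (1989).
\bibitem{YDT} Y. Yamashita, A. De Felice, and T. Tanaka, Int. J. Mod. Phys. D \textbf{23}, 1443003 (2014).
\bibitem{Linde} A. D. Linde, Phys. Lett. B \textbf{200}, 272 (1988).
\bibitem{Gabadadze} G. Gabadadze, arXiv:1406.6701; S. Yu, arXiv:2610.35384.
\bibitem{KPSZ} N. Kaloper, A. Padilla, D. Stefanyszyn, and G. Zahariade, arXiv:1505.01492.
\bibitem{KMP} J. Khoury, B. Muntz, and A. Padilla, arXiv:2604.08659 and arXiv:2608.12460.
\bibitem{Shlaer} B. Shlaer, arXiv:1706.09415.
\bibitem{Fab} C. Charmousis, E. J. Copeland, A. Padilla, and P. M. Saffin, Phys. Rev. Lett. \textbf{108}, 051101 (2012).
\bibitem{AD} E. V. Arbuzova and A. D. Dolgov, arXiv:2608.25860.
\bibitem{Volovik} G. E. Volovik, arXiv:2312.02292.
\bibitem{Magueijo} J. Magueijo, arXiv:2306.08390.
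\bibitem{HM} J. Hallam and J. Magueijo, arXiv:2511.13562.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{secnumdepth}{1}

\begin{center}
{\large\bfseries Supplemental Material}
\end{center}

\section{Reduction to Two Einstein--Scalar Systems}

No symmetry is assumed in this section. Varying \eqref{aux} gives \eqref{lock} together with
\begin{align}
G^g_{\mu\nu}+\lambda g_{\mu\nu}&=Z\left[\partial_\mu\sigma\partial_\nu\sigma-\tfrac12g_{\mu\nu}(\partial\sigma)_g^2\right]+T_{\mu\nu}\,,\label{Eg}\\
G^\eta_{\mu\nu}+F\eta_{\mu\nu}&=\partial_\mu\sigma\partial_\nu\sigma-\tfrac12\eta_{\mu\nu}(\partial\sigma)_\eta^2\,,\label{Eeta}\\
\mathcal E+\phi^4\left(\Box_\eta\sigma-F_\sigma\right)&=0\,,\qquad \mathcal E\equiv Z\Box_g\sigma+\tfrac12Z_\sigma(\partial\sigma)_g^2\,.\label{Esigma}
\end{align}
Matter couples only to $g_{\mu\nu}$, so $T_{\mu\nu}$ is conserved. The divergence of \eqref{Eg} is then
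\begin{equation}
\partial_\mu\lambda=\mathcal E\,\partial_\mu\sigma\,.
\label{bianchi}
\end{equation}
Let spacetime be $I\times\Sigma$, with $\Sigma$ closed, connected and oriented, and with $\sigma$ the coordinate on the interval $I$. By \eqref{bianchi}, $\lambda=\ell(\sigma)$ and $\mathcal E=d\ell/d\sigma$. The second relation is the ordinary scalar equation with potential $\ell$. Inserting it in \eqref{Esigma} and using $F_\lambda=-\phi^{-4}$, we find
\begin{equation}
\Box_\eta\sigma=F_\sigma+F_\lambda\frac{d\ell}{d\sigma}=\frac{dU}{d\sigma}\,,\qquad U(\sigma)\equiv F(\ell(\sigma),\sigma)\,.
\end{equation}
Each world is therefore an Einstein--scalar system, and integrating \eqref{lock} over $\Sigma$ gives \eqref{match}.

Conversely, take solutions of the two systems with potentials $\ell$ and $U$ that satisfy \eqref{match}. They obey \eqref{Eg}--\eqref{Esigma}, with $\phi^4=-1/F_\lambda$ a function of $\sigma$ alone. It remains to arrange \eqref{lock} pointwise. Moser's theorem states that two volume forms of equal total volume on a closed connected oriented manifold are related by a diffeomorphism~\cite{Moser}. The diffeomorphism is built by solving a Poisson equation and integrating a flow, so it depends smoothly on parameters. We apply it on each slice to $\sqrt{|\eta|}\,d^3x$ and $\phi^4\sqrt{|g|}\,d^3x$, which gives a family of maps $f_\sigma$. Pulling $\eta_{\mu\nu}$ back by $(\sigma,\mathbf x)\mapsto(\sigma,f_\sigma(\mathbf x))$ preserves $\sigma$ and the hidden equations, and enforces \eqref{lock}.

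\section{Quadratic Action}

Take a homogeneous solution with $\dot\sigma>0$ as the background, let $\ell(\sigma)$ be its cosmological term, and write $\lambda=\ell(\sigma)+\mu$. The action \eqref{aux} is the sum of the two Einstein--scalar actions with potentials $\ell$ and $U$ and the remainder
\begin{equation}
-2\int d^4x\left\{\mu\sqrt{|g|}+\left[F(\ell+\mu,\sigma)-F(\ell,\sigma)\right]\sqrt{|\eta|}\right\}.
\end{equation}
We choose the time coordinate so that $\sigma$ is unperturbed. By \eqref{lock} the remainder starts at second order, where it equals
\begin{equation}
-2\int d^4x\sqrt{|g|}\;\mu\left[\Delta\ln\sqrt{|g|}-\Delta\ln\sqrt{|\eta|}+\tfrac12\phi^4F_{\lambda\lambda}\,\mu\right].
\label{rem}
\end{equation}
Here $\Delta$ denotes a first-order perturbation. For nonzero wave vectors, spatial diffeomorphisms bring $g_{\mu\nu}$ to the comoving gauge of Ref.~\cite{Maldacena}. We write $\eta_{\mu\nu}$ as the pullback of a metric in the same gauge by a spatial displacement $\pi^i(t,\mathbf x)$. The hidden Einstein--scalar action does not depend on $\pi^i$, which therefore enters only through a term $\partial_i\pi^i$ in $\Delta\ln\sqrt{|\eta|}$. The transverse part of $\pi^i$ is pure gauge. The longitudinal part is a Lagrange multiplier that sets $\mu=0$, and the equation for $\mu$ merely determines this multiplier.

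What is left is the sum of the two ordinary quadratic actions. In the absence of fluids they are~\cite{Maldacena}
\begin{align}
S_2=&\int dt\,d^3x\,a^3\left\{\frac{Z\dot\sigma^2}{H^2}\left[\dot\zeta_g^2-\frac{(\nabla\zeta_g)^2}{a^2}\right]+\frac14\left[(\dot\chi^g_{ij})^2-\frac{(\nabla\chi^g_{ij})^2}{a^2}\right]\right\}\nonumber\\
+&\int d\tau\,d^3x\,b^3\left\{\frac{(\partial_\tau\sigma)^2}{h^2}\left[(\partial_\tau\zeta_\eta)^2-\frac{(\nabla\zeta_\eta)^2}{b^2}\right]+\frac14\left[(\partial_\tau\chi^\eta_{ij})^2-\frac{(\nabla\chi^\eta_{ij})^2}{b^2}\right]\right\},
\end{align}
where $d\tau=n\,dt$, $\zeta$ is the curvature perturbation and $\chi_{ij}$ the tensor perturbation. All six modes have kinetic and gradient terms of the healthy sign. With fluids, the first line is replaced by its usual counterpart in general relativity.

\section{Equations of Motion}

For homogeneous fields, \eqref{lock} reads $nb^3=\phi^4a^3$, and \eqref{Eg}--\eqref{Esigma} become
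\begin{align}
&3H^2=\tfrac12Z\dot\sigma^2+\lambda+\rho\,, &&\dot H=-\tfrac12Z\dot\sigma^2-\tfrac12(\rho+p)\,,\label{Fg}\\
&3h^2=\tfrac12(\partial_\tau\sigma)^2+F\,, &&\partial_\tau h=-\tfrac12(\partial_\tau\sigma)^2\,,\label{Feta}\\
&\dot P=\tfrac12Z_\sigma a^3\dot\sigma^2-nb^3F_\sigma\,, &&P\equiv Za^3\dot\sigma+b^3\partial_\tau\sigma\,,\label{Peq}
\end{align}
with $\dot\rho_i=-3H(\rho_i+p_i)$. The hidden constraint is preserved by the other equations. Indeed, differentiating the visible constraint gives $\dot\lambda=\mathcal E\dot\sigma$, and hence
\begin{equation}
\partial_\tau\left[3h^2-\tfrac12(\partial_\tau\sigma)^2-F\right]=\left(\Box_\eta\sigma-F_\sigma+\phi^{-4}\mathcal E\right)\partial_\tau\sigma=0\,.
\end{equation}

We use $N=\ln(b/b_0)$ as time and denote $d/dN$ by a prime. Then $\sigma'=y$, $(\ln a)'=1/q$ and $\dot\sigma=qyH$. Define
\begin{equation}
\epsilon_\eta=\frac{y^2}2\,,\qquad\epsilon_g=Zq^2\epsilon_\eta\,,\qquad\epsilon_m=\frac{\rho+p}{2H^2}\,,\qquad\epsilon=\epsilon_g+\epsilon_m\,,\qquad w=\frac{Zn^2}{\phi^4}=\frac{Zq^2H^2}{\phi^4h^2}\,.
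\end{equation}
The relation $nb^3=\phi^4a^3$ puts the variables \eqref{sxi} in the form
\begin{equation}
s=\frac{\phi_*^4a^3h}{b^3H}\,,\qquad\xi=\sqrt Z\,(1+w)\,y=\frac{\sqrt Z\,P}{b^3h}\,.
\end{equation}
Differentiating these, and using the hidden constraint as $h^2=F/(3-\epsilon_\eta)$, we obtain
\begin{align}
(\ln H)'&=-\frac\epsilon q\,,\qquad(\ln h)'=-\epsilon_\eta\,,\qquad\Omega'=-\frac2q\left(\epsilon_m-\epsilon\Omega\right),\label{Hh}\\
(\ln s)'&=\frac{3+\epsilon}q-3-\epsilon_\eta+y\,\partial_\sigma\ln\phi_*^4\,,\label{seq}\\
\xi'&=(3-\epsilon_\eta)\left(\frac{\sqrt Z\,|F_\sigma|}F-\xi\right)+\frac{Z_\sigma}{2Z^{3/2}}\,\frac{1+2w}{(1+w)^2}\,\xi^2\,.\label{xieq}
\end{align}
Each fluid obeys the last equation of \eqref{Hh} with its own share of $\Omega$ and $\epsilon_m$ and the total $\epsilon$. The system closes once $\lambda$ is found from the visible constraint,
\begin{equation}
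\lambda+\epsilon_gH^2=3H^2(1-\Omega)\,.
\label{constraint}
\end{equation}

\section{Global Evolution}

Here we prove part (a), apart from \eqref{master}. Put $z=3H^2/\lambda_1$, and consider states with $H,h>0$ and
\begin{equation}
z<1\,,\qquad0<s\leq4\,,\qquad0<\xi\leq\tfrac14\,,\qquad0\leq\Omega\leq\tfrac16\,.
\label{box}
\end{equation}
For any trial value $\lambda\in[0,\lambda_1]$, the hypotheses \eqref{hyp} give
\begin{equation}
s\,e^{-\lambda/\lambda_1}\leq q\leq s\,,\qquad Zy^2\leq\xi^2\leq\tfrac1{16}\,,\qquad\epsilon_\eta\leq\tfrac1{32}\,,\qquad\epsilon_g\leq8\xi^2\leq\tfrac12\,,\qquad|y\,\partial_\sigma\ln\phi_*^4|\leq\delta\,.
\label{basic}
\end{equation}
The equations of state give $\frac32\Omega\leq\epsilon_m\leq3\Omega$, so $\epsilon\leq1$.

We first solve \eqref{constraint} at fixed $(\sigma,H,h,s,\xi,\Omega)$. Both $q$ and $w$ are proportional to $\phi^4$, and $y$ is proportional to $1/(1+w)$. Therefore
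\begin{equation}
\partial_\lambda\left(\lambda+\epsilon_gH^2\right)=1+\frac{2\epsilon_gH^2}{1+w}\,\partial_\lambda\ln\phi^4\geq1-\frac{H^2}{\lambda_1}>\frac23\,.
\end{equation}
At $\lambda=0$ the left side of \eqref{constraint} is at most $H^2/2$, which is less than the right side. At $\lambda=\lambda_1$ it exceeds $3H^2$. There is thus exactly one root, and it depends smoothly on the state. By \eqref{constraint} and \eqref{basic} it satisfies
\begin{equation}
2H^2\leq\lambda\leq3H^2\,,\qquad q\geq s\,e^{-z}\,.
\label{root}
\end{equation}
We therefore have a smooth system of ordinary differential equations, with unique local solutions.

Next we show that a solution cannot leave \eqref{box}. The rate $H$ decreases, so $z$ stays below one. At $\xi=1/4$, Eq.~\eqref{xieq} gives $\xi'\leq-(3-\frac1{32})/20+\frac1{32}<0$. Also $\xi'\geq-3\xi$, so $\xi$ stays positive. At $s=4$ we have $q\geq4/e$, and \eqref{seq} gives $(\ln s)'\leq e-3+\delta<0$. For the fluids, $\epsilon\Omega\leq\frac23\epsilon_m$ implies $\Omega'\leq-2\epsilon_m/(3q)\leq-\Omega/4$, and so
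\begin{equation}
\Omega\leq\tfrac16e^{-N/4}\,,\qquad\int\frac{\epsilon_m}q\,dN\leq\tfrac32\Omega_0\leq\tfrac14\,.
\label{matter}
\end{equation}
Finally, whenever $s\leq1$ we have $q\leq s\leq1$. Using $\epsilon\geq q^2\epsilon_\eta$ in \eqref{seq} then gives
\begin{equation}
s'\geq\frac sq\,(1-q)(3-q\epsilon_\eta)-\delta\geq2(1-s)-\delta\,.
\end{equation}
By comparison,
\begin{equation}
s\geq\min\left(s_0,1-\frac\delta2\right),\qquad s\geq1-\frac\delta2-e^{-2N}\,.
\label{slow}
\end{equation}
In particular $q$ is bounded away from zero, so $(\ln H)'$, $(\ln h)'$ and $\sigma'$ are bounded. On any finite range of $N$ the solution stays in a compact set on which the system is smooth. Hence it exists for all $N\geq0$. Both proper times diverge, since $d\tau=dN/h\geq dN/h_0$ and $dt=dN/(qH)\geq dN/(4H_0)$.

The hidden constraint gives $3h^2\geq\inf F$, so $h$ decreases to a limit $h_\infty>0$. Moreover $\sigma\to\infty$. Otherwise $\sqrt Z|F_\sigma|/F$ would have a positive lower bound, and by \eqref{xieq} so would $\xi$. Since $Z$ and $w$ would be bounded, $\sigma'$ would have a positive lower bound too, which is a contradiction. Because $\int_0^\infty\epsilon_\eta\,dN=\ln(h_0/h_\infty)$ is finite, $\epsilon_\eta\to0$ along some sequence of times. Passing to the limit in $(3-\epsilon_\eta)h^2=F(\lambda,\sigma)\leq F(0,\sigma)$ along this sequence gives $3h_\infty^2\leq F_*$.

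\section{Bounds on the Vacuum Energy}

\textit{Upper bound}---From \eqref{Hh} and \eqref{root}, $-(\ln z)'\geq2Zq\epsilon_\eta\geq2Zs\,e^{-z}\epsilon_\eta$. With \eqref{slow} and $2Z\epsilon_\eta\leq1/16$ this becomes
\begin{equation}
-e^z(\ln z)'\geq-\left(1-\frac\delta2\right)Z\,(\ln h^2)'-\frac1{16}e^{-2N}\,.
\end{equation}
The integral of the left side is
\begin{equation}
\ln\frac{H_0^2}{H^2}+\int_z^{z_0}\frac{e^r-1}r\,dr\leq\ln\frac{H_0^2}{H^2}+1.32\,.
\end{equation}
The last term on the right integrates to at least $-1/32$. Since $e^{1.32+1/32}<4$, we obtain \eqref{master}. This completes part (a).

\textit{Constant $Z$}---The last term of \eqref{xieq} is now absent and $F_\sigma/F\to0$, so $\xi\to0$. Then $\epsilon_g$, $\epsilon_\eta$ and $\Omega$ all tend to zero, and $\lambda$ and $3H^2$ have the same limit $\lambda_\infty$. The upper bound in \eqref{main} follows from \eqref{master}. The inequality
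\begin{equation}
3h^2\geq F(\lambda,\sigma)\geq F(0,\sigma)-\lambda/\phi_{\min}^4
\label{lip}
\end{equation}
gives the stated lower bound on $h_\infty$.

It remains to bound $\lambda_\infty$ from below. If $z>\gamma^2$ forever, then $H^2\geq\gamma^2H_0^2$ and we are done. Otherwise let $N_1\geq0$ be the first time at which $z\leq\gamma^2$, so that $H^2(N_1)\geq\gamma^2H_0^2$. Set
\begin{equation}
N_2=N_1+8\ln\frac1\gamma\,,\qquad N_3=N_2+\frac12\ln\frac5{\gamma^2}\,.
\end{equation}
Equation \eqref{xieq} implies $\xi\leq\gamma+\frac14e^{-2N}$. For $N\geq N_2$ this gives $\epsilon_g\leq8.5\gamma^2$, while \eqref{matter} gives $\epsilon_m\leq\gamma^2/2$. Also $s/q\leq e^{\gamma^2}$. Hence \eqref{seq} yields
\begin{equation}
s'\leq3(1+3\gamma^2)e^{\gamma^2}-(3-\delta)s\qquad(N\geq N_2)\,.
\end{equation}
For $\gamma\leq1/5$, convexity in $\gamma^2$ gives $(1+3\gamma^2)e^{\gamma^2}\leq1+4.15\gamma^2$. For $N\geq N_3$ we conclude that
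\begin{equation}
q\leq s\leq\frac{1+4.15\gamma^2}{1-\delta/3}+4e^{-2(N-N_2)}\leq1+5\gamma^2+\frac\delta2\,.
\end{equation}
We now integrate $-(\ln H^2)'=qZy^2+2\epsilon_m/q$ from $N_1$ onward. By \eqref{matter} the second term contributes at most $1/2$. The first term is at most $1/4$ between $N_1$ and $N_3$. After $N_3$ it is at most $-(1+5\gamma^2+\delta/2)Z(\ln h^2)'$. Altogether,
\begin{equation}
\frac{\lambda_\infty}{3H_0^2}\geq\gamma^2\,e^{-1/2}\,e^{-(N_3-N_1)/4}\,\Theta^{Z(1+5\gamma^2+\delta/2)}\,.
\end{equation}
The prefactor is $e^{-1/2}5^{-1/8}\gamma^{17/4}$, which exceeds $\gamma^5$ for $\gamma\leq1/5$. This proves part (b).

\textit{Growing $Z$}---Let $V(\sigma)=F(0,\sigma)-F_*>0$ and $D=3h^2-F_*$. The assumptions of part (c) are $ZV\geq7h_0^2$ and $12H_0^2<\phi_{\min}^4D_0$. Inequality \eqref{lip} reads
\begin{equation}
V\leq D+\lambda/\phi_{\min}^4\,,
\label{VD}
\end{equation}
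so $V<2D$ initially. As long as $V\leq2D$ has held, $D$ is positive and decreasing, and
\begin{equation}
-\int Z\,d\ln h^2=-\int\frac{Z\,dD}{3h^2}\geq-\frac73\int\frac{dD}V\geq\frac76\ln\frac{D_0}D\,.
\end{equation}
Since $\frac76(1-\delta/2)>1$, the bound \eqref{master} gives
\begin{equation}
\lambda\leq3H^2\leq12H_0^2\,\frac D{D_0}<\phi_{\min}^4D\,.
\label{zero}
\end{equation}
Then \eqref{VD} returns the strict inequality $V<2D$, which by continuity holds forever. So $D$ stays positive, while its limit $3h_\infty^2-F_*$ is not positive by part (a). Hence $D\to0$, and \eqref{zero} proves part (c).

\section{Explicit Models}

For the function \eqref{F} we have $\phi^4=(\Lambda^g-\lambda)^2/\bar\Lambda^2$ and $-\partial_\lambda\ln\phi^4=2/(\Lambda^g-\lambda)$. Condition \eqref{hypphi} thus holds with $\delta=0$ whenever $\lambda_1\leq\Lambda^g/3$. In the region \eqref{region}, $F_*=\Lambda^\eta-\bar\Lambda^2/\Lambda^g$ is positive, so $\lambda_1$ can be chosen such that $F-v$ is positive on $[0,\lambda_1]$. Then \eqref{hypinf} holds, and for constant $Z$ condition \eqref{hypslope} follows from $\sqrt Z|v_\sigma|\leq\gamma v$.

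Admissible data are easy to construct. Choose any $\lambda_0\in(0,2\lambda_1/3)$, $q_0\in(0,4/e)$ and $\Omega_0<1/6$, and a sufficiently small $y_0>0$. The two constraints give $H_0$ and $h_0$, the definition of $q$ gives $n$, and \eqref{lock} gives $b/a$. By \eqref{basic} and \eqref{root} these data obey \eqref{data}. The initial vacuum energy can therefore be a sizable fraction of $\Lambda^g$.

Now take \eqref{example} with $\Lambda^g$ raised to $L\Lambda$, where $L\geq1$, and with $\lambda_1=\Lambda^g/3$. For $Z=100$ the hypotheses hold with $\gamma=1/5$. We have $F_*=(2-1/L)\Lambda$ and $3h_0^2\geq F(\lambda_1,0)=(18-\frac3{2L})\Lambda$. Part (b) gives
\begin{equation}
0<\frac{\lambda_\infty}{\Lambda^g}\leq\frac43\left(\frac{2-1/L}{18-3/(2L)}\right)^{100}.
\end{equation}
The ratio in parentheses equals $2/33$ at $L=1$, which gives \eqref{number}. It is below $1/9$ for every $L$, which gives the bound $10^{-95}$.

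For $L=1$ and $Z=3e^{\sigma/50}$, condition \eqref{hypZ} holds and $Zv=48\Lambda$. Since $F\geq\Lambda/2+v\geq\sqrt{2\Lambda v}$, we have $\sqrt Z|F_\sigma|/F\leq\sqrt{24}/50<1/5$. Furthermore $7h_0^2\leq7\cdot17\Lambda/(3-\frac1{32})<48\Lambda$ and $\phi_{\min}^4D_0\geq\frac49\cdot\frac{31}2\Lambda>12H_0^2$. All the assumptions of part (c) are met.

\section{Difference to Other Mechanisms}

Several ingredients of this work have appeared before. We list them here, together with what differs in the present construction.
\begin{itemize}
\item The bi-world action, the moir\'e field and the notion of an amphibian field are due to Parhizkar and Galitski~\cite{PG}. Blas, Deffayet and Garriga had noted that an interaction through determinants leaves each metric invariant under its own volume-preserving diffeomorphisms~\cite{BDG}. Without $\sigma$ the cosmological term is an integration constant, as in unimodular gravity~\cite{HT}, and a small value must be chosen by hand. Here a whole open set of large initial values is driven to small ones.

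\item In massive bigravity, a scalar with kinetic terms in both metrics generally brings back the Boulware--Deser ghost~\cite{YDT}. The interaction used here is different, and both scalar modes are healthy on the backgrounds considered.

\item A second universe was used to remove the vacuum energy by Linde~\cite{Linde} and by Gabadadze and Yu~\cite{Gabadadze}. Sequestering~\cite{KPSZ} and the recent lapse mechanism~\cite{KMP} also rest on global constraints. In all of these the cancellation is expressed through averages over the entire history. In Ref.~\cite{Gabadadze} the acceleration is supplied separately, and in Ref.~\cite{KPSZ} the remainder is an arbitrary ratio of fluxes. Our condition \eqref{match} extends over a whole spatial slice but does not involve the future, and the small positive remainder results from the evolution.

\item The rolling fields of Refs.~\cite{Abbott,Alberte,GKR} reach a small vacuum energy with the help of very small, technically natural parameters. Shlaer obtains an exponentially small positive dark energy without such parameters by raising an initially negative one~\cite{Shlaer}. Here a positive vacuum energy is lowered, with the null energy condition intact in both worlds. The feedback of Ref.~\cite{MR} and self-tuning models such as Refs.~\cite{Fab,AD} couple a scalar directly to curvature. The action \eqref{action} has no such coupling, and the local field equations remain those of general relativity with a minimally coupled scalar.

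\item Volovik considered heat exchange between two de Sitter universes through a field coupled to both metrics, leading to a common expansion rate~\cite{Volovik}. Magueijo showed that the vacuum energy changes when couplings depend on unimodular time~\cite{Magueijo}. Hallam and Magueijo found a balance law between the cosmological terms of two disformally related metrics~\cite{HM}. To our knowledge, the locking \eqref{power} of two Hubble rates and the resulting bounds \eqref{main} have not appeared before.
\end{itemize}

\end{document}
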